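\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{auxremark}[equation]{Remark}
\newenvironment{remark}{\begin{auxremark}}{\hfill$\diamondsuit$\end{auxremark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[One spherical obstacle.]{Ornstein-Uhlenbeck pinball: the Poincar\'e constant for one spherical obstacle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for $d\geq 2$, the Poincar\'e constant of the Gaussian measure $e^{-|x|^2}dx$ restricted to $\R^d - B(y,r)$ is of order $1+r^2/(d+r|y|)$, with explicit universal constants. This recovers the main theorem of Boissard, Cattiaux, Guillin and Miclo on this question, and proves their conjecture. The argument is a decomposition of variance along the rays issued from the center of the obstacle, followed by one-dimensional calculus.
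\end{abstract}

\maketitle

\section{Introduction.}\label{secintro}

Let $d\geq 2$, $\lambda>0$, $y\in\R^d$ and $r>0$. The Ornstein-Uhlenbeck pinball with one obstacle is the diffusion with generator $\frac12\Delta-\lambda\langle x,\nabla\rangle$, normally reflected on the ball $B(y,r)$. It is reversible for the probability measure
$$\mu_{\lambda,y,r}(dx)=Z^{-1}\,\one_{|x-y|>r}\,e^{-\lambda|x|^2}\,dx\,.$$
Its rate of convergence in $L^2$ is governed by the smallest constant $C_P(\lambda,y,r)$ such that
$$\Var_{\mu_{\lambda,y,r}}(f)\leq C_P(\lambda,y,r)\int|\nabla f|^2\,d\mu_{\lambda,y,r}$$
for all smooth $f$. By truncation it is enough to consider functions with bounded gradient, and we always do so.
\medskip

This constant was studied by Boissard, Cattiaux, Guillin and Miclo \cite{BCGM}. Their main theorem (\cite{BCGM}, Section 4) bounds it independently of $y$ when $d\geq3$. More precisely,
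\begin{equation}\label{eqold}
C_P(1,y,r)\leq 1+\frac{r^2}{d-1}+C_1\,\max(2,C_2)\,,
\end{equation}
where $C_1$ and $C_2$ are given case by case (we list them in section \ref{secsmall}). The right hand side is of order $1+r^2$ for distant obstacles, but in general it is exponential in $r^2$. Two further theorems, obtained with Lyapunov functions, deal with small obstacles and with distant obstacles in the plane (\cite{BCGM}, Sections 5 and 9). These results led the authors to the following statement.

\begin{conj}[\cite{BCGM}]
For some universal $C_+$, the bound $C_P(1,y,r)\leq C_+(1+r^2/d)$ holds whatever $y$ and $r$.
\end{conj}

They proved it for $y=0$ using Bobkov's work on radial measures \cite{Bob}; see \cite{BJM,BO} for sharper bounds in the radial case. We know of no earlier proof for general $y$. Our comparisons are with the arXiv version of \cite{BCGM}, as we have not consulted the longer version of 2018. We shall prove the following.

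\begin{theorem}\label{thmmain}
For all $d\geq2$, $\lambda>0$, $y\in\R^d$ and $r>0$,
$$\frac12\left(\frac1{2\lambda}+\frac{r^2}{d+2\lambda r|y|}\right)\leq C_P(\lambda,y,r)\leq 11\left(\frac1{2\lambda}+\frac{r^2}{d+2\lambda r|y|}\right).$$
\end{theorem}

Here is what follows from it.
\begin{description}
\item[Fact 1] The conjecture holds with $C_+=11$. In particular the planar theorem of \cite{BCGM} needs no assumption on $y$.
\item[Fact 2] If $r\sqrt\lambda\leq\frac12\sqrt{(d-1)/2}$, then $C_P(\lambda,y,r)\leq7/\lambda$. This is the small obstacle theorem of \cite{BCGM}.
\item[Fact 3] If $|y|\geq r$, then $C_P(\lambda,y,r)\leq 11/\lambda$, however large the obstacle is.
\item[Fact 4] The bound \eqref{eqold} holds up to a universal factor. A short complement for $r\leq 1/15$ removes this factor.
\end{description}
Obstacles of other shapes, also discussed in \cite{BCGM}, are not considered here.
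\medskip

The proof of \eqref{eqold} in \cite{BCGM} slices the domain by parallel hyperplanes. The slices have a hole whose radius varies in a singular way, and the resulting boundary terms account for much of the work. We use instead the rays issued from the center of the obstacle. Every ray meets the domain along the same half-line, so there is no boundary term, and $y$ only appears through an exponential tilt. What remains is a weighted Poincar\'e inequality for the law of one angle.

The tools are classical. Conditioning on the direction is Bobkov's method \cite{Bob}, refined in \cite{BJM}. In those papers radius and direction are independent; here they are not, and we handle the resulting covariance as in the two-scale approach of \cite{GOVW}. A reduction of axially symmetric measures on the sphere to one angle appears in \cite{BMZ}. Our one-dimensional criterion is the Chen-Wang formula \cite{CW}, in the weighted form of Bonnefont and Joulin \cite{BJ}. The specific ingredient of this paper is the choice of test function in Proposition \ref{propangle}. The only results we use without proof are the tensorization of the Poincar\'e inequality and the Poincar\'e constant $1/n$ of the unit sphere $\mathbb S^n$, $n\geq1$ (see \cite{BGL}).
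\medskip

Section \ref{secpolar} sets up the coordinates and studies the law on a ray. The upper bound of Theorem \ref{thmmain} is proved in section \ref{secupper}, and the lower bound in section \ref{seclower}. Section \ref{secsmall}, which is not needed for Theorem \ref{thmmain}, recovers the numerical constants in \eqref{eqold}.

\section{Polar coordinates around the obstacle.}\label{secpolar}

Put $R=r\sqrt{2\lambda}$ and $a=|y|\sqrt{2\lambda}$. An isometry followed by a dilation sends $\mu_{\lambda,y,r}$ to the probability measure
$$\mu(dx)\propto\one_{|x|>R}\,e^{-|x|^2/2+ax_1}\,dx\,,$$
whose Poincar\'e constant is $C_P(\mu)=2\lambda\,C_P(\lambda,y,r)$. Theorem \ref{thmmain} thus reads
$$\tfrac12\,\Lambda\leq C_P(\mu)\leq11\,\Lambda\,,\qquad\text{where}\qquad\Lambda=1+\frac{R^2}{d+aR}\,.$$

If $d\geq3$, write $x=(x_1,\bar x)=(\rho\cos\theta,\,\rho\sin\theta\;\omega)$ with $\theta\in I=(0,\pi)$ and $\omega\in\mathbb S^{d-2}$. If $d=2$, write $x=(x_1,\bar x)=(\rho\cos\theta,\rho\sin\theta)$ with $\theta\in I=(-\pi,\pi)$. In both cases the law of $(\rho,\theta)$ under $\mu$ is
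$$\eta(d\rho,d\theta)\propto\one_{\rho>R}\;\rho^{d-1}\,e^{-\rho^2/2+a\rho\cos\theta}\,(\sin\theta)^{d-2}\,d\rho\,d\theta\,.$$
Let $\nu(d\theta)=p(\theta)d\theta$ be the law of $\theta$. We write $\E_\theta$, $\Var_\theta$, $\Cov_\theta$ for the conditional law of $\rho$ given $\theta$, and set
$$\kappa(\theta)=a\,\E_\theta(\rho)\geq aR\,,\qquad v(\theta)=a^2\,\Var_\theta(\rho)\,.$$
Differentiation under the integral sign gives
\begin{equation}\label{eqdiff}
\frac{d}{d\theta}\,\E_\theta(g)=\E_\theta(\partial_\theta g)-a\sin\theta\,\Cov_\theta(g,\rho)\,,
\end{equation}
\begin{equation}\label{eqdrift}
\kappa'=-v\sin\theta\,,\qquad \frac{p'}{p}=(d-2)\cot\theta-\kappa\sin\theta\,.
\end{equation}

\subsection{A criterion in dimension one.}
We include a proof of the criterion of \cite{CW,BJ}, along the lines of \cite{Chen}, to make clear that it requires no boundary condition.

\begin{lemma}\label{lemCW}
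Let $m$ be a probability measure on an open interval, with a smooth positive density $q$, and let $b=q'/q$. Let $B$ be a smooth function such that
$$V:=-B'+B\,(b-B)>0\,.$$
Then $\Var_m(F)\leq\int (F')^2\,V^{-1}\,dm$ for every smooth $F\in L^2(m)$.
\end{lemma}

\begin{proof}
Let $J=\exp\int B$ and $\psi=-J'/q$, so that $\psi'=VJ/q>0$. By Cauchy-Schwarz, for $s<t$,
$$(F(t)-F(s))^2\leq(\psi(t)-\psi(s))\int_s^t\frac{(F')^2}{\psi'}\,dz\,.$$
Integrate against $m(ds)\,m(dt)$ over $\alpha<s<t<\beta$, where $[\alpha,\beta]$ is a compact subinterval. Since $\psi\,dm=-dJ$, the coefficient of $((F')^2/\psi')(z)$ is
$$m((\alpha,z))\,\big(J(z)-J(\beta)\big)+m((z,\beta))\,\big(J(z)-J(\alpha)\big)\leq J(z)\,.$$
The right hand side is therefore at most $\int (F')^2J/\psi'\,dz=\int (F')^2V^{-1}dm$. The left hand side tends to $\Var_m(F)$ as $[\alpha,\beta]$ exhausts the interval.
\end{proof}

\subsection{The law on a ray.}
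The second inequality below is a known property of densities of the form $\rho^{d-1}\times$(log-concave), see \cite{KPB,Bob}.

\begin{lemma}\label{lemray}
For every $\theta$,
\begin{enumerate}
\item $\Var_\theta(g)\leq\E_\theta\big((\partial_\rho g)^2\big)$,
\item $v\leq\kappa^2/d$,
\item $\E_\theta(\rho^2)\leq R^2+d+\kappa\leq\Lambda\,(d+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditional density has logarithmic derivative $b=(d-1)/\rho-\rho+a\cos\theta$. Since $-b'\geq1$, Lemma \ref{lemCW} with $B=b$ gives (1).

If $\varphi(R)\leq0$ and $\varphi$ has polynomial growth, an integration by parts yields
\begin{equation}\label{eqipp}
\E_\theta\big((\rho-a\cos\theta)\,\varphi\big)\leq\E_\theta\big(\varphi'+(d-1)\varphi/\rho\big)\,.
\end{equation}
Take $\varphi=\rho(\rho-\ell)$ with $\ell=\E_\theta(\rho^2)/\E_\theta(\rho)\geq R$. As $\E_\theta(\varphi)=0$, the left hand side equals $\E_\theta(\rho(\rho-\ell)^2)\geq0$. The right hand side equals $(d+1)\E_\theta(\rho)-d\ell$. Hence $\Var_\theta(\rho)\leq\E_\theta(\rho)^2/d$, which gives (2).

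Now take $\varphi=\rho-R^2/\rho$, which lies between $0$ and $\rho$. The left hand side of \eqref{eqipp} is at least $\E_\theta(\rho^2)-R^2-\kappa$, and the right hand side is $d-(d-2)R^2\,\E_\theta(\rho^{-2})\leq d$. This is the first inequality in (3). The second follows from $\kappa\geq aR$.
\end{proof}

\section{The upper bound using decomposition of variance.}\label{secupper}

\subsection{The law of the angle.}

\begin{proposition}\label{propangle}
For every smooth $G\in L^2(\nu)$,
$$\Var_\nu(G)\leq10\int\frac{(G')^2}{d+\kappa+v\sin^2\theta}\,d\nu\,.$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lemCW} with $b=p'/p$. It suffices to find $B$ such that $V\geq\frac1{10}(d+\kappa+v\sin^2\theta)$. We use only \eqref{eqdrift} and the inequality $v\leq\kappa^2/d$.
\smallskip

\emph{The case $d\geq3$.} Choose
$$B=(d-1)\cot\theta-(1-c)\,\kappa\sin\theta\,,\qquad\text{where}\qquad c=c(\theta)=\frac{8-\cos\theta}{4(d+1)}\,.$$
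Then $b-B=-\cot\theta-c\kappa\sin\theta$, and
\begin{align*}
-B'&=\frac{d-1}{\sin^2\theta}+(1-c)(\kappa\cos\theta-v\sin^2\theta)-\frac{\kappa\sin^2\theta}{4(d+1)}\,,\\
B(b-B)&=-(d-1)\cot^2\theta+(1-cd)\,\kappa\cos\theta+c(1-c)\,\kappa^2\sin^2\theta\,.
\end{align*}
Since $2-(d+1)c=\frac14\cos\theta$, the sum is
\begin{equation}\label{eqV}
V=d-1+\frac\kappa4\cos^2\theta+\left((1-c)(c\kappa^2-v)-\frac{\kappa}{4(d+1)}\right)\sin^2\theta\,.
\end{equation}
For $d\geq3$ we have $1-c\geq\frac7{16}$ and $cd-1\geq\frac5{16}$, so that
$$(1-c)(c\kappa^2-v)\geq\frac{\kappa^2}{8d}=\frac{\kappa^2}{10d}+\frac{\kappa^2}{40d}\geq\frac v{10}+\frac\kappa5-\frac{2d}5\,,$$
where we used $(\kappa-4d)^2\geq0$ in the last step. It follows that
$$V\geq\frac{3d}5-1+\frac\kappa4\cos^2\theta+\Big(\frac15-\frac1{16}\Big)\kappa\sin^2\theta+\frac v{10}\sin^2\theta\geq\frac{d+\kappa+v\sin^2\theta}{10}\,.$$

\emph{The case $d=2$.} Let $\tau=\tan(\theta/2)$, which is smooth on $I=(-\pi,\pi)$ and satisfies $\tau\sin\theta=1-\cos\theta$. Choose $B=-\frac12\tau-\frac14\kappa\sin\theta$. Then $b-B=\frac12\tau-\frac34\kappa\sin\theta$, and
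\begin{align*}
-B'&=\tfrac14\big(1+\tau^2+\kappa\cos\theta-v\sin^2\theta\big)\,,\\
B(b-B)&=\tfrac14\big(-\tau^2+\kappa(1-\cos\theta)+\tfrac34\kappa^2\sin^2\theta\big)\,.
\end{align*}
As $\kappa^2\geq2v$, we get
$$V=\tfrac14\big(1+\kappa+(\tfrac34\kappa^2-v)\sin^2\theta\big)\geq\tfrac18\big(2+\kappa+v\sin^2\theta\big)\,.\qedhere$$
\end{proof}

\begin{remark}
The choice of $c$ can be explained as follows. The constant $c=2/(d+1)$ would cancel the terms of $V$ which are linear in $\kappa$. It is larger than $1/d$, so that $c\kappa^2$ dominates $v$. The small dependence on $\cos\theta$ then produces a gain of order $\kappa$ at the poles, where $\sin^2\theta$ is of no help.
\end{remark}

\subsection{Controlling the conditional mean.}
We regard $\eta$ as a measure on the plane with polar coordinates $(\rho,\theta)$. Let $g$ be a smooth function on the plane with bounded gradient, so that $|\nabla g|^2=(\partial_\rho g)^2+\rho^{-2}(\partial_\theta g)^2$, and let $G(\theta)=\E_\theta(g)$. By \eqref{eqdiff}, Cauchy-Schwarz and Lemma \ref{lemray}(1),
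$$|G'|\leq\sqrt{\E_\theta(\rho^2)}\,\sqrt{\E_\theta\big(\rho^{-2}(\partial_\theta g)^2\big)}+\sqrt{v\sin^2\theta}\,\sqrt{\E_\theta\big((\partial_\rho g)^2\big)}\,.$$
Cauchy-Schwarz in $\R^2$ and Lemma \ref{lemray}(3) then give
$$(G')^2\leq\big(\E_\theta(\rho^2)+v\sin^2\theta\big)\,\E_\theta\big(|\nabla g|^2\big)\leq\Lambda\,\big(d+\kappa+v\sin^2\theta\big)\,\E_\theta\big(|\nabla g|^2\big)\,.$$
This is exactly the weight of Proposition \ref{propangle}. Therefore
$$\Var_\eta(g)=\int\Var_\theta(g)\,d\nu+\Var_\nu(G)\leq(1+10\Lambda)\int|\nabla g|^2\,d\eta\,,$$
and we have obtained
\begin{equation}\label{eqplane}
C_P(\eta)\leq11\,\Lambda\,.
\end{equation}
When $d=2$, $\eta=\mu$ and the upper bound is proved.

\subsection{Rotating around the axis.}
Let $d\geq3$. Under $\mu$, the variable $\omega$ is independent of $(\rho,\theta)$ and has the uniform law $\sigma$ on $\mathbb S^{d-2}$, so we may argue as in \cite{Bob,BJM}. With $s=|\bar x|=\rho\sin\theta$,
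$$|\nabla f|^2=(\partial_\rho f)^2+\rho^{-2}(\partial_\theta f)^2+s^{-2}|\nabla_\omega f|^2\,.$$
Set $S=\int|\bar x|^2d\mu$ and $\bar f(\omega)=\int f\,d\eta$. Then $|\nabla_\omega\bar f|^2\leq S\int s^{-2}|\nabla_\omega f|^2d\eta$ by Cauchy-Schwarz. In the decomposition $\Var_\mu(f)=\int\Var_\eta(f)\,d\sigma+\Var_\sigma(\bar f)$, the two terms are thus controlled by complementary parts of the gradient, whence
\begin{equation}\label{eqmax}
C_P(\mu)\leq\max\Big(C_P(\eta)\,,\,\frac S{d-2}\Big)\,.
\end{equation}
To estimate $S$, note that $\int_I(p\sin\theta)'\,d\theta=0$. By \eqref{eqdrift} this means
$$\int\kappa\sin^2\theta\,d\nu=(d-1)\int\cos\theta\,d\nu\leq d-1\,.$$
Using Lemma \ref{lemray}(3) once more,
$$S=\int\E_\theta(\rho^2)\sin^2\theta\,d\nu\leq\Lambda\int(d+\kappa)\sin^2\theta\,d\nu\leq(2d-1)\Lambda\leq5(d-2)\Lambda\,.$$
Together with \eqref{eqplane} and \eqref{eqmax}, this gives $C_P(\mu)\leq11\Lambda$, the upper bound of Theorem \ref{thmmain}.

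\section{The lower bound.}\label{seclower}

Let $d\geq2$ and $S=\int|\bar x|^2d\mu$. The test function $x_2$ shows that
$$C_P(\mu)\geq\int x_2^2\,d\mu=\frac S{d-1}\,.$$
Given the other coordinates, $x_2$ is a standard Gaussian variable conditioned to avoid a symmetric, possibly empty, interval. Hence $\int x_2^2\,d\mu\geq1$.

Next, the identity $\int_I(p\sin\theta\cos\theta)'\,d\theta=0$ reads, by \eqref{eqdrift},
$$\int(d+\kappa\cos\theta)\sin^2\theta\,d\nu=d-1\,.$$
The function $t\mapsto t^2/(d+at)$ is increasing on $\R^+$ and $\E_\theta(\rho)\geq R$, so that $\E_\theta(\rho^2)\geq\E_\theta(\rho)^2\geq(\Lambda-1)(d+\kappa)$. Consequently
$$S\geq(\Lambda-1)\int(d+\kappa)\sin^2\theta\,d\nu\geq(\Lambda-1)(d-1)\,.$$
Thus $C_P(\mu)\geq\max(1,\Lambda-1)\geq\Lambda/2$, and Theorem \ref{thmmain} is proved.

\section{Very small obstacles and the numerical constants.}\label{secsmall}

As $r\to0$, the right hand side of \eqref{eqold} tends to $2$, while our upper bound tends to $11/2$. The next statement closes this gap. The multiplier in its proof plays the role of the local Lyapunov function of \cite{BCGM}, Section 5.

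\begin{proposition}\label{propsmall}
If $d\geq3$, then $C_P(1,y,r)\leq\max(2,\,1250\,r^2)$ for all $y$ and $r$.
\end{proposition}

\begin{proof}
For $r\geq1/15$ this follows from Theorem \ref{thmmain}. Otherwise $R=r\sqrt2\leq1/10$, and it is enough to show that both terms in \eqref{eqmax} are at most $4$.

Given $x_1=u$, the vector $\bar x$ is a standard Gaussian vector of $\R^{d-1}$ conditioned on $|\bar x|>s_0(u)=\sqrt{(R^2-u^2)_+}$. Lemma \ref{lemray}(3), in dimension $d-1$ and with $a=0$, gives $S\leq d-1+R^2\leq3(d-2)$.

In the coordinates $(u,s)=(x_1,|\bar x|)$, the density of $\eta$ on $\{s>s_0(u)\}$ is proportional to $e^{-(u-a)^2/2}w(s)$, with $w(s)=s^{d-2}e^{-s^2/2}$. On $\{s>R\}$ this is a product of two measures, each with Poincar\'e constant at most $1$ by Lemma \ref{lemCW} with $B=b$. Let $g$ have mean zero on $\{s>R\}$, and set $N=\int g^2d\eta$ and $\mathcal E=\int|\nabla g|^2d\eta$. By tensorization, $\int_{s>R}g^2d\eta\leq\mathcal E$.

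Let $Y(s)=\min(s,R)/(1+s)$. Then $Y\leq R$, $sY\leq R$ and $Y'\geq(1+R)^{-2}\one_{s<R}-R$. Since $\int_{s_0(u)}^\infty\partial_s(Yg^2w)\,ds\leq0$ for every $u$, and $w'\geq-sw$, we have
$$\int Y'g^2\,d\eta\leq\int\big(sYg^2+2Y|g|\,|\partial_sg|\big)\,d\eta\leq R\,(2N+\mathcal E)\,.$$
Hence $\int_{s<R}g^2d\eta\leq R(1+R)^2(3N+\mathcal E)\leq\frac18(3N+\mathcal E)$. Adding the two regions gives $N\leq\frac95\mathcal E$, so that $C_P(\eta)\leq\frac95$.
\end{proof}

In \eqref{eqold}, depending on the regime, $C_1$ is one of
$$\tfrac12+r^2\,,\qquad c\,,\qquad1+\frac{r^2}d\,,\qquad c(d)\,\frac{e^{r^2}}{r^{d-3}}\,,$$
and $C_2$ is one of
$$c\,r^2\,,\qquad c\,r^2\Big(1+\frac{r^2}{d-1}\Big)\,,\qquad c\,r^2\max\big(r^2,e^{|y|(2r-|y|)}\big)\quad(\text{with }r\geq1)\,,$$
where the constants $c$ and $c(d)$ are unspecified. Take $c=2500$ and $c(d)=\sup_{t>0}t^{d-3}e^{-t^2}$. In every regime $C_1\geq\frac12$ and $C_2\geq2500\,r^2$, so the right hand side of \eqref{eqold} is at least $\max(2,1250\,r^2)$. Proposition \ref{propsmall} therefore yields the main theorem of \cite{BCGM} exactly as it is stated there.

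\end{document}
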